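\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{Int}}

\title[Folding the complement of a product of grids]{Folding the complement of a product of grids into a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
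In 2024, Opshtein and Schlenk showed that a bidisc admits an exact symplectic embedding into the cylinder of capacity $a+b$ once one removes the product of two regular grids with cells of area at most $a$ and~$b$. Their proof rests on a theory of Liouville polarisations. We give a short proof by symplectic folding, which consists of one explicit formula and two standard isotopy arguments. It needs no regularity of the grids, and it extends to all dimensions with a sharp constant.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

A Lagrangian barrier, in the sense of Biran~\cite{Bi01}, is a Lagrangian complex whose removal makes a symplectic manifold symplectically smaller. Opshtein and Schlenk~\cite{OS} found that products of planar grids are barriers of a strong kind: their complements fit into thin cylinders. In this note we obtain such embeddings by a direct construction.

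\subsection{Symplectic embeddings}
We write $D(a)\subset\RR^2=\CC$ for the open disc of area~$a$ centred at the origin, and $Z^{2n}(a)=D(a)\times\RR^{2n-2}$. The symplectic form is $\omega_{\st}=d\alpha_{\st}$, where $\alpha_{\st}=\frac12\sum_j (x_j\,dy_j-y_j\,dx_j)$. A symplectic embedding~$F$ of an open subset of~$\RR^{2n}$ into~$\RR^{2n}$ is {\bf exact} if the 1-form $F^*\alpha_{\st}-\alpha_{\st}$ is exact.

A {\bf grid} in $D(A)$ is given by a finite connected graph in~$\overline{D(A)}$ with smooth edges, which contains the boundary circle and has no vertex of valence one. Its {\bf cells} are the components of its complement in~$D(A)$; they are topological discs. The grid is {\bf regular} if near each vertex, in suitable Darboux coordinates, the edges are rays that bound equal sectors. The main embedding result of~\cite{OS}, Theorem~6 there, reads as follows.

\begin{thm}[Opshtein--Schlenk] \label{t:main}
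Let $\Gamma_{\leq a}\subset D(A)$ and $\Gamma_{\leq b}\subset D(B)$ be regular grids with cells of area at most~$a$ and at most~$b$, respectively. Then there is an exact symplectic embedding
$$
\bigl(D(A)\times D(B)\bigr)\setminus\bigl(\Gamma_{\leq a}\times\Gamma_{\leq b}\bigr)\,\hookrightarrow\, Z^4(a+b).
$$
\end{thm}

The Lagrangian intersection theorem and the Legendrian barrier theorem of~\cite{OS} (Theorems~4 and~5 there) are derived from this result.

\subsection{A general embedding result}
Our proof uses only the cells of the grids, and not the way in which they fit together.

\begin{definition}
An open set $U\subset\RR^2$ is {\bf $a$-cellular} if it has finitely many components, each a topological disc of area at most~$a$. For arbitrary sets $U_1,\dots,U_n\subset\RR^2$ we put
$$
L(U_1,\dots,U_n):=\bigl\{(z_1,\dots,z_n)\in\RR^{2n} \mid z_k\in U_k \text{ for at least one } k\bigr\}.
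$$
\end{definition}

\begin{thm} \label{t:cells}
If $U$ is $a$-cellular and $V$ is $b$-cellular, then there is an exact symplectic embedding
$$
L(U,V)=(U\times\RR^2)\cup(\RR^2\times V)\,\hookrightarrow\, Z^4(a+b).
$$
\end{thm}

Theorem~\ref{t:main} follows by restriction, since its domain is an open subset of $L(U,V)$ for $U=D(A)\setminus\Gamma_{\leq a}$ and $V=D(B)\setminus\Gamma_{\leq b}$. Regularity plays no role. A short induction removes the restriction on the dimension as well.

\begin{thm} \label{t:higher}
Let $n\geq2$, and let $U_k$ be $a_k$-cellular for $k=1,\dots,n$. Then there is an exact symplectic embedding
$$
L(U_1,\dots,U_n)\,\hookrightarrow\, Z^{2n}(a_1+\dots+a_n).
$$
If every $U_k$ has a component of area exactly~$a_k$, then $L(U_1,\dots,U_n)$ does not symplectically embed into any thinner cylinder.
\end{thm}

\subsection{Idea of the proof}
Line up the cells of each factor along a strip of height~$1$, with coordinates $(x,y)$ in the first factor and $(u,v)$ in the second. We wish to wrap the first strip around a disc. To keep the sheets apart, we raise the second strip by one unit in the $v$-direction whenever $x$ crosses a wall between two cells. This translation is generated by the Hamiltonian~$u$. The area it costs in the first factor is the size of the Hamiltonian on the fibre over the wall.

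The function $u$ is large on the strip. Over a wall, however, the fibre consists only of the cells of the second factor, and on each of them $u$ varies by at most~$b$. We therefore subtract from~$u$ a function~$K$ with compact support in the strip, which on most of the cell $jb<u<(j+1)b$ is the constant~$jb$. The flow of~$K$ maps the strip to itself, so the sheets are still separated, but each wall now costs only~$b$. One cell and one wall then make up one turn around~$D(a+b)$. The resulting map embeds the whole product of the two strips into~$\RR^4$, and so exactness is automatic.

\subsection{Related results and references} $ $

\medskip\noindent
{\bf The proof of Opshtein and Schlenk.}
The argument in~\cite{OS} constructs singular Liouville forms whose skeleta are the given grids (\S3.1 there), and a polarisation of the target by surgery (\S3.3). It conjugates the two Liouville flows by a $C^1$-map, which is then smoothed (\S2.3). It also requires a correction of actions (\S4.1) and a reduction to cells of equal area (\S4.2). We use none of these steps. The one result that we quote for our embeddings is the theorem of Greene and Shiohama on area forms, recalled below. Polarisations give further results in~\cite{OS}, on infinite grids and on volume filling, which we do not reprove.

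\medskip\noindent
{\bf Folding and wrapping.}
Separating sheets by a Hamiltonian isotopy of the fibre and then wrapping the base is an idea of Lalonde and McDuff~\cite{LM95}. It was developed by Schlenk in~\cite{Sch05}, and related constructions appear in Guth's work~\cite{Gu08}. Sackel, Song, Varolgunes and Zhu \cite[\S5]{SSVZ24} use folding to move the cubes of a subdivision into a cylinder, after discarding the walls between them. What we add is the correction by~$K$, which allows us to keep all of the walls except for a set of codimension two.

\medskip\noindent
{\bf The case of one cell.}
For round discs $U_k=D(a_k)$, the set $L(U_1,\dots,U_n)$ is an L-shaped toric domain. Theorem~\ref{t:higher} is then known from the work of Gutt, Hutchings and Ramos~\cite{GHR} for $n=2$, and of Cristofaro-Gardiner and Hind~\cite{CGH} for all~$n$. The latter proof uses the diagonal circle action, which is not available for several cells. We are not aware of an earlier proof of Theorem~\ref{t:higher} for $n\geq3$ and several cells. Bounds on the Gromov width of complements of other skeleta, in any dimension, were obtained with holomorphic curves by Gathercole~\cite{Ga26}.

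\medskip\noindent
{\bf The isotopy lemmas.}
Lemma~\ref{l:place} is a form of the extension after restriction principle of Ekeland and Hofer~\cite{EH89}. Lemma~\ref{l:limit} is a variant of the limit argument of McDuff~\cite{Mc91} and of Pelayo and V\~u Ng\d{o}c~\cite{PV}. We prove both in the form that we need.

\medskip\noindent
{\bf Organisation of the paper.}
Section~\ref{s:fold} contains the folding map, and Section~\ref{s:iso} the two isotopy lemmas. The theorems are deduced in Section~\ref{s:emb}.

\medskip\noindent
{\bf Notation and conventions.}
\begin{itemize}
\item[$\bullet$]
The Hamiltonian vector field of $H$ is defined by $dH=\omega_{\st}(\cdot,X_H)$. In the plane, $X_H=(-\partial_yH,\partial_xH)$.

\item[$\bullet$]
A {\bf family} of maps is always smooth, jointly in the parameter and the point. The parameter~$s$ runs through $[1,\infty)$.

\item[$\bullet$]
For an open set $W\subset\RR^{2n}$ we choose a smooth proper function $\rho\colon W\to[0,\infty)$. The {\bf cut-offs} of~$W$ are the functions $\chi_s=\beta(\rho-s)$, extended by zero. Here $\beta\colon\RR\to[0,1]$ is smooth, equal to~$1$ on $(-\infty,0]$ and to~$0$ on $[1,\infty)$. Thus $\chi_s$ has compact support in $\{\rho\leq s+1\}$, and on $\{\rho\leq s\}$ we have $\chi_s=1$ and $d\chi_s=0$.

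\item[$\bullet$]
Two open topological discs in~$\RR^2$ of the same area, finite or infinite, are symplectomorphic. This is a special case of the theorem of Greene and Shiohama \cite[Theorem~1]{GS79}.
\end{itemize}

\section{Folding a product of strips} \label{s:fold}

Consider the half-strip and its subdivision into cells of area~$a$,
$$
S:=(0,\infty)\times(0,1),\qquad S_a:=\{(x,y)\in S\mid x\notin a\ZZ\}.
$$
We denote points of $\RR^4$ by $(x,y,w)$, where $w=(u,v)$.

\begin{proposition} \label{p:fold}
There is a family of symplectic embeddings $\Phi_s\colon S\times S\to\RR^4$ such that for all compact sets $C\subset S_a$ and $C'\subset S_b$,
$$
\Phi_s\bigl((C\times S)\cup(S\times C')\bigr)\,\subset\, Z^4(a+b)\qquad\text{for all large } s.
$$
\end{proposition}

\begin{proof}
Put $c:=a+b$. The objects below depend smoothly on~$s$, which we mostly omit from the notation.

\medskip\noindent
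{\bf Step 1: Two staircase functions.}
Take a smooth function $\varphi\geq0$ with support in $[-1,1]$ and integral~$1$, and set
$$
T(x):=\int_0^x\sum_{j\in\ZZ}s\,\varphi\bigl(s(\xi-ja)\bigr)\,d\xi .
$$
Then
\begin{equation} \label{e:T}
T'\geq0,\qquad T(x+a)=T(x)+1,\qquad T'(x)=0 \ \text{ if } \dist(x,a\ZZ)\geq\tfrac1s .
\end{equation}
With the cut-offs $\chi_s$ of~$S_b$, define
$$
K(w):=\chi_s(w)\,b\,\lfloor u/b\rfloor,\qquad h(w):=u-K(w).
$$
The function $K$ is smooth and has compact support in~$S_b$. Its Hamiltonian flow~$\kappa^t$ therefore preserves~$S$, and it preserves~$K$. Since $0\leq\chi_s\leq1$, we have $h>0$ on~$S$. Moreover,
\begin{equation} \label{e:K}
\chi_s(w)=1\quad\Longrightarrow\quad \kappa^t(w)=w \ \text{ for all } t, \ \text{ and } \ h(w)<b,
\end{equation}
because at such a point $dK=0$ and $h=u-b\lfloor u/b\rfloor$.

\medskip\noindent
{\bf Step 2: The formula.}
Consider the three symplectomorphisms of~$\RR^4$
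\begin{align*}
\Psi_1(x,y,w)&:=\bigl(x,\;y-T'(x)K(w),\;\kappa^{-T(x)}(w)\bigr),\\
\Psi_2(x,y,u,v)&:=\bigl(x,\;y+T'(x)\,u,\;u,\;v+T(x)\bigr),\\
\Psi_3(x,y,w)&:=\Bigl(x+bT(x),\;\frac{y}{1+bT'(x)},\;w\Bigr).
\end{align*}
The first two are the time-one maps of the Hamiltonians $-T(x)K(w)$ and $T(x)\,u$. The third is the cotangent lift of the diffeomorphism $x\mapsto x+bT(x)$, times the identity. Write $\tilde w=(\tilde u,\tilde v):=\kappa^{-T(x)}(w)$. As $K(w)=K(\tilde w)$, the composition $\Psi:=\Psi_3\circ\Psi_2\circ\Psi_1$ is
\begin{equation} \label{e:Psi}
\Psi(x,y,w)=\Bigl(\,\underbrace{x+bT(x)}_{\theta},\;\;
\underbrace{\frac{y+T'(x)\,h(\tilde w)}{1+bT'(x)}}_{\eta},\;\;\tilde u,\;\;\tilde v+T(x)\Bigr).
\end{equation}
On $S\times S$ we have $y>0$ and $\tilde w\in S$, and hence $\eta>0$.

The wrapping map
$$
\Pi\colon\RR\times(0,\infty)\to\CC,\qquad \Pi(\theta,\eta):=\sqrt{c\eta/\pi}\;e^{-2\pi i\theta/c},
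$$
preserves the area form. It identifies two points exactly if they differ by an element of $c\ZZ\times\{0\}$, and it takes $\{\eta<1\}$ into~$D(c)$. We define the symplectic immersion
$$
\Phi_s:=(\Pi\times\id)\circ\Psi\colon\ S\times S\to\RR^4 .
$$

\medskip\noindent
{\bf Step 3: $\Phi_s$ is injective.}
Let $p_1,p_2\in S\times S$ have the same image, and let $x_1,x_2$ be their first coordinates. Then $\Psi(p_2)-\Psi(p_1)=(kc,0,0,0)$ for some $k\in\ZZ$. The function $\theta(x)=x+bT(x)$ is strictly increasing and satisfies $\theta(x+ka)=\theta(x)+kc$. Hence $x_2=x_1+ka$, and so $T(x_2)=T(x_1)+k$. The last coordinate in~\eqref{e:Psi} now gives $\tilde v_1=\tilde v_2+k$. Both $\tilde v_1$ and $\tilde v_2$ lie in $(0,1)$, so $k=0$. Since $\Psi$ is injective, $p_1=p_2$.

\medskip\noindent
{\bf Step 4: The size of the image.}
Take $s$ so large that $T'(x)=0$ on~$C$ and $\chi_s=1$ on~$C'$. On $C\times S$ we then have $\eta=y<1$. On $S\times C'$, \eqref{e:K} gives $h(\tilde w)<b$, and together with $y<1$ this yields $\eta<1$ again. In both cases $\Pi(\theta,\eta)\in D(c)$.
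\end{proof}

\section{Two isotopy lemmas} \label{s:iso}

The first lemma moves the cells of a cellular set into the cells of the strip. The second one passes from compact subsets to the whole domain. We say that a family of maps~$f_s$ {\bf stabilises} to~$f$ on an open set~$W$ if on each compact subset of~$W$ we have $f_s=f$ for all large~$s$.

Both lemmas come from cutting off a Hamiltonian. Let $W\subset\RR^{2n}$ be an open set with simply connected components, and let $f_t\colon W\to\RR^{2n}$ be a family of symplectic embeddings. The 1-forms $\omega_{\st}(df_t(\cdot),\partial_tf_t)$ are closed, so they equal $dG_t$ for a family of functions~$G_t$ on~$W$. Let $\chi\colon W\to[0,1]$ be smooth with compact support; it may also depend on~$t$, as the cut-offs do. Extended by zero,
\begin{equation} \label{e:cut}
H_t:=(\chi\,G_t)\circ f_t^{-1}
\end{equation}
is a smooth Hamiltonian on~$\RR^{2n}$ with support in $f_t(\supp\chi)$. Where $\chi=1$ we have $d\chi=0$. Hence $t\mapsto f_t(p)$ is a trajectory of~$H_t$ as long as $\chi(p)=1$.

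\subsection{Placing the cells}

\begin{lemma} \label{l:place}
Let $U\subset\RR^2$ be $a$-cellular.
\begin{itemize}
\item[(i)]
For every symplectic embedding $e\colon U\to\RR^2$ there is a family of Hamiltonian diffeomorphisms $g_s$ of~$\RR^2$ that stabilises to~$e$ on~$U$.
\item[(ii)]
There is a family of symplectomorphisms $\sigma_s\colon\RR^2\to S$ that stabilises on~$U$ to an embedding $U\to S_a$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to join the inclusion to~$e$ by a family of symplectic embeddings $e_t\colon U\to\RR^2$, $t\in[0,1]$. Indeed, we can then take for~$g_s$ the time-one map of~\eqref{e:cut}, with $f_t=e_t$ and with $\chi=\chi_s$ the cut-offs of~$U$.

Identify the components of~$U$ symplectically with round discs $D_1,\dots,D_m$ centred at~$0$. An embedding of~$U$ is then a collection of symplectic embeddings $e^j\colon D_j\to\RR^2$ with disjoint images. For $r\in(0,1]$, the maps
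$$
\zeta\,\mapsto\,\frac{e^j(r\zeta)}r=\frac{e^j(0)}r+\ell^j_r(\zeta),
\qquad\text{where }\ \ell^j_r(\zeta):=\int_0^1de^j(tr\zeta)\,\zeta\,dt,
$$
again form such a collection. The family $\ell^j_r$ is smooth up to $r=0$, and $\ell^j_0=de^j(0)$ can be joined to the identity in $\mathrm{SL}(2,\RR)$. The maps $\ell^j_r$ with $r\leq\frac12$ and the maps on these linear paths all send~$D_j$ into one fixed disc around~$0$, of radius~$R$ say. Decrease $r$ from~$1$ to a value $r_0\leq\frac12$ at which the centres $p_j=e^j(0)/r_0$ have mutual distances larger than~$2R$. Then keep the centres fixed, and deform $\ell^j_{r_0}$ through $\ell^j_0$ to the identity. The images stay disjoint, and we arrive at the translations $\zeta\mapsto p_j+\zeta$.

It remains to join two collections of translations. Connect their centres by a path $(p_j(t))$ of $m$-tuples of distinct points. For large~$\lambda$, the discs $\lambda p_j(t)+D_j$ are disjoint for all~$t$. At both ends, dilating the centres by a factor growing from~$1$ to~$\lambda$ also keeps the discs disjoint. Concatenating all these paths, reparametrised to be constant near their ends, we obtain~$e_t$.

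(ii) By the theorem of Greene and Shiohama there are a symplectomorphism $\sigma\colon\RR^2\to S$ and a symplectic embedding $e\colon U\to S_a$ that maps the components of~$U$ to rectangles in different cells. Apply~(i) to $\sigma^{-1}\circ e$, and put $\sigma_s:=\sigma\circ g_s$.
\end{proof}

\subsection{Passing to the limit}

\begin{lemma} \label{l:limit}
Let $X,Z\subset\RR^{2n}$ be open. Let $f_s\colon\RR^{2n}\to\RR^{2n}$ be a family of symplectic embeddings such that every compact subset of~$X$ is mapped into~$Z$ for all large~$s$. Then there is a family of symplectic embeddings $F_s\colon\RR^{2n}\to\RR^{2n}$ that stabilises on~$X$ to an exact symplectic embedding $F\colon X\to Z$.
\end{lemma}

\begin{proof}
Let $\chi_s=\beta(\rho-s)$ be the cut-offs of~$X$. After replacing $f_s$ by $f_{\tau(s)}$ for a smooth function~$\tau$ that is large enough, we can assume that $f_s(\supp\chi_s)\subset Z$ for all~$s$. Let $g_s$, with $g_1=\id$, be the flow of the Hamiltonian $(\chi_sG_s)\circ f_s^{-1}$ from~\eqref{e:cut}, where $W=\RR^{2n}$. This Hamiltonian has compact support in~$Z$, so $g_s(Z)=Z$. Put
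$$
F_s:=g_s^{-1}\circ f_s .
$$
For $p\in X$ and $s\geq\rho(p)$ we have $\chi_s(p)=1$. For these~$s$, the curve $s\mapsto f_s(p)$ is thus a trajectory of the flow, and it lies in~$Z$. Hence $F_s(p)$ is a point of~$Z$ that does not depend on $s\geq\rho(p)$.

So $F_s$ stabilises on~$X$ to a symplectic map $F\colon X\to Z$. Any two points of~$X$ lie in a compact set on which $F$ agrees with some~$F_s$, so $F$ is an embedding. Similarly, for a loop $\gamma$ in~$X$ and large~$s$,
$$
\int_\gamma\bigl(F^*\alpha_{\st}-\alpha_{\st}\bigr)=\int_\gamma\bigl(F_s^*\alpha_{\st}-\alpha_{\st}\bigr)=0,
$$
since $F_s^*\alpha_{\st}-\alpha_{\st}$ is a closed form on all of~$\RR^{2n}$. Thus $F$ is exact.
\end{proof}

\section{Symplectic embeddings} \label{s:emb}

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:cells}} \label{ss:four}
Let $\sigma_s,\sigma_s'\colon\RR^2\to S$ be the families that Lemma~\ref{l:place}\,(ii) provides for $(U,a)$ and~$(V,b)$. With $\Phi_s$ from Proposition~\ref{p:fold}, define the symplectic embeddings
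$$
f_s:=\Phi_s\circ(\sigma_s\times\sigma'_s)\colon\ \RR^4\to\RR^4 .
$$
Let $C\subset U$ and $C'\subset V$ be compact. For large~$s$, the sets $\sigma_s(C)$ and $\sigma'_s(C')$ are compact subsets of~$S_a$ and~$S_b$ that do not depend on~$s$. By Proposition~\ref{p:fold},
\begin{equation} \label{e:large}
f_s\bigl(L(C,C')\bigr)\,\subset\, Z^4(a+b)\qquad\text{for all large } s.
\end{equation}
As $C$ and $C'$ exhaust $U$ and~$V$, the open sets $L(\Int C,\Int C')$ increase to $L(U,V)$. Every compact subset of $L(U,V)$ therefore lies in some $L(C,C')$. Lemma~\ref{l:limit} now gives an exact symplectic embedding $L(U,V)\to Z^4(a+b)$. This proves Theorem~\ref{t:cells}, and with it Theorem~\ref{t:main}.
\qed

\subsection{Proof of Theorem~\ref{t:higher}}
We show by induction on~$n$ that some family of symplectic embeddings of~$\RR^{2n}$ stabilises on $L(U_1,\dots,U_n)$ to an exact embedding into $Z^{2n}(a_1+\dots+a_n)$. For $n=2$ this was done in~\S\ref{ss:four}.

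Let $n\geq3$, and put $X':=L(U_2,\dots,U_n)$ and $b:=a_2+\dots+a_n$. Let $F'_s$ be a family as claimed for~$X'$, and let $f_s$ be the family from~\S\ref{ss:four} for $U=U_1$ and $V=D(b)$. A compact subset of $L(U_1,\dots,U_n)$ lies in
$$
(C\times\RR^{2n-2})\cup(\RR^2\times C'')
$$
for some compact sets $C\subset U_1$ and $C''\subset X'$. For large~$s$, the set $F'_s(C'')$ is a fixed compact subset of $Z^{2n-2}(b)$, and so it lies in $C'\times\RR^{2n-4}$ for a compact set $C'\subset D(b)$. By~\eqref{e:large}, the family
$$
(f_s\times\id_{\RR^{2n-4}})\circ(\id_{\RR^2}\times F'_s)
$$
satisfies the hypothesis of Lemma~\ref{l:limit} with $X=L(U_1,\dots,U_n)$ and $Z=Z^{2n}(a_1+b)$. This completes the induction.

Assume now that each $U_k$ has a component of area~$a_k$, and take $0<a_k'<a_k$. Lemma~\ref{l:place}\,(i), applied to a symplectomorphism from $D(a_k)$ onto this component, yields a symplectomorphism of the plane that maps $D(a'_k)$ into~$U_k$. The product of these maps sends $L(D(a'_1),\dots,D(a'_n))$ into $L(U_1,\dots,U_n)$. The first of these two sets contains the open ball of capacity $a'_1+\dots+a'_n$. By Gromov's non-squeezing theorem~\cite{Gr85}, a ball of capacity~$c'$ symplectically embeds into $Z^{2n}(c)$ only if $c'\leq c$. Letting $a'_k\to a_k$, we see that no cylinder thinner than $Z^{2n}(a_1+\dots+a_n)$ will do.
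\qed

\begin{remark}
Let $\Gamma\subset\RR^2$ be the unit square grid. The set $\RR^4\setminus(\Gamma\times\Gamma)$ contains $L(Q,Q)$ for an open unit square~$Q$, and so it contains symplectic balls of every capacity less than~$2$. The target $Z^4(1)$ in the statement of \cite[Theorem~2]{OS} should therefore read $Z^4(2)$. This is the cylinder that the proof given there produces, and it is optimal.
\end{remark}

\end{document}
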